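# FRACTIONAL SOBOLEV INEQUALITIES: THE ISOPERIMETRIC FLOW AND OPTIMAL EMBEDDINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín and Milman bounded the oscillation $f^{**}-f^*$ by a Peetre $K$-functional on metric spaces with concave isoperimetric profile. We replace their pointwise estimate by a norm inequality for the differences of $f^*$ along the flow of an isoperimetric estimator. The new inequality holds in every rearrangement invariant norm, needs no concavity, has the best constants, and can be reversed on model spaces. In any one such norm it is equivalent to the isoperimetric inequality. We use it to find the optimal targets of Besov spaces over arbitrary rearrangement invariant spaces, with absolute constants. We also obtain a sharp Morrey theorem that needs no relative isoperimetric inequality.

## Preface

This paper gives a sharp form of the fractional symmetrization inequality of [MM14] and solves the associated embedding problems. One device is used throughout. After a change of variable dictated by the isoperimetric inequality, the $K$-functional controls an ordinary translation on the line.

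## 1. Introduction

Let $(\Omega,d,\mu)$ be a separable metric space with a Borel probability measure. The signed **decreasing rearrangement** of a function $f$, its average and its **median** are
$$f^*(s)=\inf\{\lambda\in\mathbb R:\mu\{f>\lambda\}\le s\},\qquad f^{**}(t)=\frac1t\int_0^tf^*,\qquad m_f=f^*(1/2).$$
The **perimeter** of a Borel set is $P(A)=\liminf_{h\to0}(\mu(A_h)-\mu(A))/h$, where $A_h=\{y:d(y,A)<h\}$. For Lipschitz $g$, put $|\nabla g|(y)=\limsup_{z\to y}|g(z)-g(y)|/d(z,y)$.

Let $X$ be a rearrangement invariant (r.i.) space, with fundamental function $\phi_X$ and associate space $X'$. Let $S_X$ denote the Lipschitz functions with the seminorm $\||\nabla g|\|_X$. For $f\in X+S_X$ set
$$K(\tau,f)=\inf_{g\in S_X}\{\|f-g\|_X+\tau\||\nabla g|\|_X\}.$$

Suppose that the isoperimetric profile $I$ is concave, continuous, symmetric and zero at zero. Improving on Mastyło [Mas], Martín and Milman [MM14, Theorem 1] proved
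$$|f|^{**}(t)-|f|^*(t)\le16\,\frac{K(t/I(t),f)}{\phi_X(t)},\qquad 0<t<1/2.\tag{1.1}$$
They also showed that for $X=L^1$ such an estimate returns the isoperimetric inequality, up to a constant.

This result has three limitations. It is of weak type, since each value of $K$ controls $f^*$ at one scale only. Its converse fails for general $X$ (Remark 2). Finally, concavity excludes measures with heavy tails.

More is known in Euclidean space. Kolyada [Ko] proved a strong type estimate for $L^p$; see [DoT] for refinements. Cianchi [Ci] and Martín [M08] proved Pólya–Szegő principles for moduli of continuity. The embedding problem of Ul'yanov [Ul] and the r.i. hulls of generalized Besov spaces were treated by Netrusov [Ne], Goldman and Kerman [GK, Go], and Gogatishvili, Pick and Schneider [GPS].

For general profiles, Cianchi, Pick and Slavíková [CPS] found the optimal targets for integer orders. Martín and Ortiz [MO] obtained first order inequalities for convex profiles. Recently Martín [M26a] determined optimal ranges for weighted norms of $f^{**}-f^*$. In [M26b] he showed that oscillation inequalities for averaged differences and Hajłasz gradients characterize lower bounds for the measure of balls, which is a different geometric condition. To our knowledge, the estimates of [MM14] have remained the strongest bounds by $K$-functionals for general profiles.

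**Definition 1.** A function $J:(0,1)\to(0,\infty)$ is **admissible** if $J(s)=J(1-s)$ and $J$ is nondecreasing and left continuous on $(0,1/2]$. It is an **isoperimetric estimator** if, in addition,
$$P(A)\ge J(\mu(A))\quad\text{for all Borel sets with }0<\mu(A)<1.\tag{1.2}$$

The function $\xi(s)=\int_{1/2}^sdr/J(r)$ maps $(0,1)$ onto an interval $(-L,L)$, with $L\le\infty$. Let $\Phi$ be its inverse, extended to $\mathbb R$ by $0$ and $1$. The **isoperimetric flow** is
$$T_\tau s=\Phi(\xi(s)+\tau),\qquad\tau\in\mathbb R.$$
It solves $\dot s=J(s)$. For $\tau>0$ we define
$$D_\tau f(s)=f^*(s)-f^*\big(\min\{T_\tau s,\,1-s\}\big),\qquad 0<s<1/2,$$
and $D_\tau f=0$ on $[1/2,1)$. Our main result is the following.

**Theorem 1** (cf. Sections 3.2 and 3.4). *Let $J$ be admissible. The following are equivalent.*

*(i) The isoperimetric inequality (1.2) holds.*

*(ii) For every r.i. space $X$, every $f\in X+S_X$ and every $\tau>0$,*
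$$\|D_\tau f\|_X\le2K(\tau/2,f).\tag{1.3}$$

*(iii) There is one r.i. space $X$ for which (1.3) holds for all bounded Lipschitz $f$ and all $\tau>0$.*

Both constants in (1.3) are best possible. The inequality implies (1.1), with $2.32$ in place of $16$, as well as an estimate of Kolyada type (Corollary 1). The best constant in (1.1) can also be found. From now on $J$ is an isoperimetric estimator, and
$$\kappa(t)=\sup_{0<s\le t}s/J(s),\qquad 0<t\le 1/2.$$
If $J$ is concave, then $\kappa(t)=t/J(t)$.

**Theorem 2** (cf. Section 3.3). *If $0<t\le1/2$ and $\kappa(t)<\infty$, then for every r.i. space $X$ and $f\in X+S_X$,*
$$f^{**}(t)-f^*(t)\le2\big(f^{**}(t)-f^{**}(2t)\big)\le2\,\frac{K(\kappa(t),f)}{\phi_X(2t)}.\tag{1.4}$$
*In particular, (1.1) holds with the constant $2$, and with no smaller one.*

We next show that (1.3) loses nothing.

**Definition 2.** We call $\Omega$ a **model** for $J$, with constant $\Lambda\ge1$, if (1.2) holds and there is a $\Lambda$-Lipschitz $u:\Omega\to\mathbb R$ with $\mu\{u\le x\}=\Phi(x)$ for all $x\le0$. The model is **symmetric** if this identity holds for all real $x$.

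Every admissible $J$ has a model with $\Lambda=1$. Gauss spaces, spheres and bounded Lipschitz domains are models (Section 6.1).

**Theorem 3** (cf. Section 3.5). *Let $\Omega$ be a model, and let $\varphi$ be bounded, nonincreasing and right continuous on $(0,1)$.*

*(i) If $\varphi=0$ on $[1/2,1)$, there is $f$ with $f^*=\varphi$ such that, for all $X$ and $\tau$,*
$$\tfrac12\|D_\tau f\|_X\le K(\tau,f)\le(1+\Lambda)\|D_\tau f\|_X.$$

*(ii) If the model is symmetric, then for any such $\varphi$, vanishing or not, there is $f$ with $f^*=\varphi$ and*
$$K(\tau,f)\le(1+\Lambda)\big(\|D_\tau f\|_X+\|D_\tau(-f)\|_X\big)\le4(1+\Lambda)K(\tau,f).$$

We turn to embeddings. The letter $h$ will denote a nonnegative nonincreasing function on $(0,1)$, except when it is the radius in $A_h$. Put
$$R_\tau h(s)=\frac{\chi_{(0,1/2)}(s)}{J(s)}\int_{T_{-\tau}s}^sh,\qquad N(\tau,h)=\|R_\tau h\|_{X'},\qquad\mathcal I(f,h)=\int_0^{1/2}(f^*-m_f)\,h.$$
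As $\tau\to\infty$, $N(\tau,h)$ increases to the functional that describes the optimal first order target in [CPS].

A **modulus** is a positive concave function $\omega$ on $(0,\infty)$ with $\omega(0^+)=0$ and $\omega(\tau)=o(\tau)$ at infinity. Equivalently,
$$\omega(\tau)=\int_0^\infty\min(\tau,\ell)\,d\pi_\omega(\ell),\qquad d\pi_\omega=-d\omega'.$$
Let $H_X^\omega=\{f\in X+S_X:K(\cdot,f)\le\omega\}$. The next result solves Ul'yanov's problem for all $X$, $J$ and $\omega$.

**Theorem 4** (cf. Section 4.3). *For every $h$,*
$$\sup_{f\in H_X^\omega}\mathcal I(f,h)\le60\int_0^\infty N(\ell,h)\,d\pi_\omega(\ell).$$
*On a model the reverse inequality holds with $1/(4\Lambda)$ in place of $60$. Hence, on a model and for any r.i. space $W$,*
$$\sup_{f\in H_X^\omega}\|f-m_f\|_W\simeq\sup_{\|h\|_{W'}\le1}\int_0^\infty N(\ell,h)\,d\pi_\omega(\ell),$$
*with constants $1/(4\Lambda)$ and $120$.*

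For $0<\theta<1$ and $1\le q\le\infty$, write $L_*^q=L^q((0,\infty),d\tau/\tau)$. The Besov seminorm is $\|f\|_{\dot b_X^{\theta,q}}=\|\tau^{-\theta}K(\tau,f)\|_{L_*^q}$. Define
$$\|h\|_Z=\theta(1-\theta)\big\|\tau^{\theta-1}N(\tau,h)\big\|_{L_*^{q'}},\qquad\|f\|_Y=\sup_{\|h\|_Z\le1}\int_0^1|f|^*h.$$

**Theorem 5** (cf. Section 4.4). *Suppose that $\|1\|_Z<\infty$, which is always so if $J$ is concave. Then $Y$ is an r.i. space and*
$$\|f-m_f\|_Y\le C\|f\|_{\dot b_X^{\theta,q}},$$
*with an absolute constant $C$.*

*On a model, $Y$ is the smallest r.i. target. More precisely, if $\|f-m_f\|_W\le A\|f\|_{\dot b_X^{\theta,q}}$ for all bounded Lipschitz $f$, then $\|\cdot\|_W\le4\Lambda A\|\cdot\|_Y$. If $\|1\|_Z=\infty$, a model admits no r.i. target at all.*

This is the fractional counterpart of the first order theorem of [CPS]. No Boyd index condition appears. The constants do not depend on $\theta$, so the theorem also gives the order of the embedding norms as $\theta\to0$ or $\theta\to1$. For the Euclidean case of that question see [BBM, MS, KMX].

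Finally, suppose that $\|1/J\|_{X'}<\infty$, so that $L<\infty$. Define $t_\ell$ by $\int_0^{t_\ell}ds/J(s)=\min(\ell,L)$, and put $M(\ell)=\|\chi_{(0,t_\ell)}/J\|_{X'}$.

**Theorem 6** (cf. Section 5). *(i) If $\int M\,d\pi_\omega<\infty$, then $H_X^\omega\subset L^\infty$. If also $M(0^+)=0$, every $f\in H_X^\omega$ agrees a.e. with a uniformly continuous function on $\operatorname{supp}\mu$.*

*(ii) If $\Omega$ is a model and $\int M\,d\pi_\omega=\infty$, then $H_X^\omega$ contains an essentially unbounded function.*

The Morrey theorem of [MM14, Theorem 3] assumes a uniform relative isoperimetric inequality on all balls, together with a stronger integral condition. Theorem 6 removes the first assumption and makes the second sharp.

Several of our tools are borrowed. The flow $T_\tau$ is the one that Bobkov and Houdré [BH] use to integrate isoperimetric inequalities. Steklov means and differences with variable step are standard in weighted approximation [DiT]. The lacunary sequences of Section 4 go back to Oskolkov [Os] and Janson [Ja], and their use follows the pattern of $K$-divisibility [BK]. For Euclidean profiles our statements overlap with the works cited above. What is new is their validity for every estimator and every r.i. norm with absolute constants, the exact inequality (1.3), and its converse.

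## 2. Preliminaries

### 2.1. Background

We write $v\prec w$ if $\int_0^t|v|^*\le\int_0^t|w|^*$ for all $t$. The next two lemmas are known; see [LS] for the first and [MM10, NV] for versions of the second. We prove them under our hypotheses.

**Lemma 1.** *For real measurable $f$ and $g$ we have $f^*-g^*\prec f-g$.*

*Proof.* For $c\ge0$ we have $(f-g-c)_+=\int_{\mathbb R}\chi_{\{g\le\lambda<f-c\}}\,d\lambda$. Moreover,
$$\mu\{g\le\lambda<f-c\}\ge\big(\mu\{f>\lambda+c\}-\mu\{g>\lambda\}\big)_+=|\{g^*\le\lambda<f^*-c\}|.$$
Integrate, exchange $f$ and $g$, and add. This gives $\int(|f^*-g^*|-c)_+\le\int(|f-g|-c)_+\,d\mu$. Now use the formula $\int_0^t|v|^*=\inf_{c\ge0}\{tc+\int(|v|-c)_+\}$. ∎

**Lemma 2.** *If (1.2) holds and $g$ is Lipschitz, then $g^*$ is locally Lipschitz on $(0,1)$ and $J\,(g^*)'\prec|\nabla g|$.*

*Proof.* We use the co-area inequality of [BH]: for bounded Lipschitz $v$,
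$$\int|\nabla v|\,d\mu\ge\int_{\mathbb R}P(\{v>\lambda\})\,d\lambda.$$
Let $0<s_1<s_2<1$, $a=g^*(s_2)$, $b=g^*(s_1)$ and $E=\{a<g<b\}$. Then $\mu(E)\le s_2-s_1$, and $s_1<\mu\{g>\lambda\}\le s_2$ for $a<\lambda<b$.

Apply the co-area inequality to $g$ truncated at levels $a'<b'$ in $(a,b)$, and let $a'\downarrow a$, $b'\uparrow b$. We obtain
$$\int_a^bJ(\mu\{g>\lambda\})\,d\lambda\le\int_E|\nabla g|\,d\mu.$$
Thus $(b-a)\inf_{[s_1,s_2]}J\le\operatorname{Lip}(g)(s_2-s_1)$, and $g^*$ is locally Lipschitz.

Substitute $\lambda=g^*(s)$. Since $\mu\{g>g^*(s)\}=s$ wherever $(g^*)'(s)\ne0$, we get $\int_{s_1}^{s_2}J|(g^*)'|\le\int_E|\nabla g|\,d\mu$. Disjoint intervals give disjoint sets $E$. Hence $\int_OJ|(g^*)'|\le\int_0^{|O|}|\nabla g|^*$ for open sets $O$, and by regularity for all measurable sets. ∎

### 2.2. Rearrangement invariant spaces

An r.i. space is a rearrangement invariant Banach function space over $(0,1)$ with the Fatou property. For a function $v$ on any probability space we put $\|v\|_X=\||v|^*\|_X$. We use the following facts from [BS].

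- If $v\prec w$, then $\|v\|_X\le\|w\|_X$.
- A linear operator of norm at most $C$ on $L^1$ and on $L^\infty$ has norm at most $C$ on $X$ (Calderón).
- Hölder's inequality holds, $X''=X$, and $\phi_X(t)\phi_{X'}(t)=t$.
- The function $\phi_X$ is nondecreasing, and $\phi_X(t)/t$ is nonincreasing.
- The functional $v\mapsto\int|v|^*h$ is subadditive.

The $K$-functional is concave in $\tau$ and subadditive in $f$. It does not increase when $f$ is replaced by $|f|$ or by a truncation.

Since $m_{-f}\le-m_f$, we have $|f-m_f|\le(f-m_f)_++(-f-m_{-f})_+$. Therefore
$$\int_0^1|f-m_f|^*h\le\mathcal I(f,h)+\mathcal I(-f,h).\tag{2.1}$$

### 2.3. Some remarks about functions on the line

Let $\rho=J\circ\Phi$ on $(-L,L)$, and let $d\nu=\rho\,dx$. The map $\Phi$ carries $\nu$ to Lebesgue measure on $(0,1)$. The essential property of $\rho$ is
$$\rho(x)\le\rho(y)\quad\text{whenever }|y|\le|x|.\tag{2.2}$$
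Norms of functions of $x$ are taken with respect to $\nu$.

A **left function** is a function on $(-L,\infty)$ that vanishes on $[0,\infty)$. By (2.2), the shift $v\mapsto v(\cdot+r)$, $r\ge0$, is a contraction on left functions in $L^1(\nu)$ and $L^\infty(\nu)$, and hence in $X$. For
$$Q_\tau v(x)=\int_0^\tau v(x+r)\,dr$$
we therefore have
$$\|Q_\tau v\|_X\le\tau\|v\|_X,\qquad\|(Q_\tau v)'\|_X=\|v(\cdot+\tau)-v\|_X\le2\|v\|_X.\tag{2.3}$$

If $F$ is a bounded nonincreasing left function, put $\Delta_\tau F=F-F(\cdot+\tau)$ and $F_\tau=\tau^{-1}Q_\tau F$. Then $F_\tau$ is Lipschitz, it increases to $F$ a.e. as $\tau\downarrow0$, and
$$0\le F-F_\tau\le\Delta_\tau F,\qquad F_\tau'=-\tau^{-1}\Delta_\tau F\quad\text{a.e.}\tag{2.4}$$

On a model, a left function $G$ is equimeasurable with $G\circ u$. If $G$ is Lipschitz, we extend it by a constant to the left of $-L$ when $L<\infty$. The law of $u$ is absolutely continuous on $(-\infty,0]$, so the chain rule gives
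$$\||\nabla(G\circ u)|\|_X\le\Lambda\|G'\|_X.\tag{2.5}$$

## 3. Differences, $K$-functionals and Isoperimetry

### 3.1. Summary

We prove (1.3) by estimating two linear operators on $L^1$ and $L^\infty$. We then derive the oscillation inequalities, recover (1.2) from a single norm, and reverse (1.3) on models.

### 3.2. Estimation of differences in terms of $K$-functionals

*Proof of Theorem 1, (i)⇒(ii).* For $-L<x<0$ let $\sigma(x)=\min(x+\tau,-x)$. Every $y\in[x,\sigma(x)]$ satisfies $|y|\le|x|$. Define
$$Uv(x)=v(x)-v(\sigma(x)),\qquad Vw(x)=\int_x^{\sigma(x)}w(y)\,dy,$$
and let both vanish for $x\ge0$. On $L^\infty$ the norms of $U$ and $V$ are at most $2$ and $\tau$.

We have $\sigma(x)=x+\tau$ for $x\le-\tau/2$, and $\sigma(x)=-x$ otherwise. Hence (2.2) gives
$$\int_{x<0}|v\circ\sigma|\,d\nu\le\int_{y<\tau/2}|v|\,d\nu+\int_{0<y<\tau/2}|v|\,d\nu.$$
Adding $\int_{y<0}|v|\,d\nu$, we get $\|Uv\|_{L^1}\le2\|v\|_{L^1}$. Again by (2.2),
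$$\|Vw\|_{L^1}\le\iint_{y-\tau<x<y}|w(y)|\,\rho(y)\,dx\,dy=\tau\|w\|_{L^1}.$$
So the norms of $U$ and $V$ on $X$ are at most $2$ and $\tau$.

Let $g\in S_X$, and put $F=f^*\circ\Phi$ and $G=g^*\circ\Phi$. Then $G'=(J(g^*)')\circ\Phi$ a.e. Lemmas 1 and 2 give
$$\|F-G\|_X\le\|f-g\|_X,\qquad\|G'\|_X\le\||\nabla g|\|_X.$$
Since $(D_\tau f)\circ\Phi=UF=U(F-G)-VG'$, we conclude that
$$\|D_\tau f\|_X\le2\|f-g\|_X+\tau\||\nabla g|\|_X.\tag{3.1}$$
Taking the infimum over $g$ gives (1.3). ∎

**Corollary 1.** *Suppose that $\kappa$ is finite. For $0<t\le1/2$ and $\tau>0$,*
$$\big(1-e^{-\tau/\kappa(t)}\big)\big(f^{**}(t)-f^*(t)\big)\le\frac1t\int_0^tD_\tau f.\tag{3.2}$$
*Hence $f^{**}(t)-f^*(t)\le2.32\,K(\kappa(t),f)/\phi_X(t)$. If the averaging operator $v\mapsto\frac1t\int_0^tv$ is bounded on $X$, then also*
$$\big\|\min(1,\tau/\kappa)\,(f^{**}-f^*)\,\chi_{(0,1/2)}\big\|_X\le C_XK(\tau,f).$$

*Proof.* Since $J(y)\ge y/\kappa(t)$ on $(0,t]$, we have
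$$T_{-\tau}y\le e^{-\tau/\kappa(t)}y,\qquad 0<y\le t.\tag{3.3}$$
By Tonelli's theorem,
$$\int_0^tD_\tau f\ge\int_0^t\big(f^*(s)-f^*(\min\{T_\tau s,t\})\big)\,ds=\int_{(0,t]}(y-T_{-\tau}y)\,d(-f^*)(y).$$
Also $\int_{(0,t]}y\,d(-f^*)=t(f^{**}(t)-f^*(t))$. This proves (3.2).

For the second claim take $\tau=2\kappa(t)$, and use Hölder's inequality and (1.3). For the third, take $X$-norms in (3.2). ∎

**Remark 1.** The gain over (1.1) is not a matter of constants. Let $J(s)=cs^{1-1/n}$ on $(0,1/2]$ and $X=L^p$ with $1\le p<n$, and suppose that $K(\tau,f)=O(\tau)$. Then (1.1) allows $f^*(s)=s^{1/n-1/p}$. Dividing (1.3) by $\tau$ and using Fatou's lemma gives $J(f^*)'\in L^p(0,1/2)$, which excludes this function.

### 3.3. The best constant in the oscillation inequality

*Proof of Theorem 2.* Since $\kappa$ is finite, Lemma 2 shows that Lipschitz functions are integrable. Hence so is $f$, and
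$$t\big(f^{**}(t)-f^*(t)\big)\le\int_0^t\big(f^*(s)-f^*(2t-s)\big)\,ds=2t\big(f^{**}(t)-f^{**}(2t)\big).$$

For $0<s<2t$ let $r=\min(s,2t-s)$. Then $r\le t$ and $r\le\min(s,1-s)$, so $r\le\kappa(t)J(r)\le\kappa(t)J(s)$. For $g\in S_X$, the middle integral above is therefore at most
$$\int_0^{2t}|f^*-g^*|+\int_0^{2t}\min(s,2t-s)\,|(g^*)'(s)|\,ds\le\phi_{X'}(2t)\big(\|f-g\|_X+\kappa(t)\||\nabla g|\|_X\big).$$
This gives (1.4). Applying it to $|f|$ gives (1.1) with the constant $2$.

For sharpness take $X=L^\infty$ and $f=\chi_A$ with $\mu(A)=t$. Then $f^{**}(t)-f^*(t)=1$, while $K(\tau,f)\le\|f-1/2\|_\infty=1/2$. ∎

### 3.4. Isoperimetry

*Proof of Theorem 1, (iii)⇒(i).* The implication (ii)⇒(iii) is trivial. From (iii) we use only that
$$\|D_\tau g\|_X\le\tau\||\nabla g|\|_X\quad\text{for bounded Lipschitz }g.\tag{3.4}$$

Let $a=\mu(A)\in(0,1)$ and $P(A)<\infty$. Then $\delta=\mu(A_h)-a$ tends to $0$ with $h$. Fix a small $h$, and let $0<\varepsilon<h/2$. Let $\psi$ equal $1$ on $[0,\varepsilon]$, equal $0$ on $[h-\varepsilon,\infty)$, and be affine in between.

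If $a<1/2$, put $g=\psi(d(\cdot,A))$ and $b=a$. If $a\ge1/2$, put $g=1-\psi(d(\cdot,A))$ and $b=1-a-\delta$. In both cases $0<b\le b+\delta\le1/2$, and
$$|\nabla g|\le\frac{\chi_{A_h\setminus A}}{h-2\varepsilon},\qquad g^*=1\text{ on }(0,b),\qquad g^*=0\text{ on }[b+\delta,1).$$

For small $\tau$, the function $D_\tau g=g^*-g^*\circ T_\tau$ is supported in $[T_{-\tau}b,\,b+\delta]$. With $G=g^*\circ\Phi$, property (2.2) gives
$$\int_0^1D_\tau g\ge J(T_{-\tau}b)\int_{\xi(b)-\tau}^0\big(G(x)-G(x+\tau)\big)\,dx=\tau J(T_{-\tau}b).$$

Let $\delta<\delta'<1$. For small $\tau$ the support has length less than $\delta'$. Hölder's inequality and (3.4) yield
$$J(T_{-\tau}b)\le\phi_{X'}(\delta')\,\frac{\phi_X(\delta')}{h-2\varepsilon}=\frac{\delta'}{h-2\varepsilon}.$$
Let $\tau\to0$, $\delta'\to\delta$ and $\varepsilon\to0$. By left continuity, $J(b)\le\delta/h$. As $h\to0$, $b$ tends to $\min(a,1-a)$ from below. Hence $J(a)\le P(A)$. ∎

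**Remark 2.** The same proof shows that (3.4) with an extra factor $c$ implies $P(A)\ge J(\mu(A))/c$. So the coefficient $\tau$ in (3.1) cannot be lowered, for any $X$, when $J$ is the profile. The coefficient $2$ is attained for $X=L^\infty$, $f=\chi_A$ and $g=1/2$.

By contrast, (1.1) has no converse for $X=L^\infty$. Give $[-1/2,1/2]$ the density $4|x|$. Then $|f|^{**}-|f|^*\le\operatorname{osc}f\le2K(1,f)$, so (1.1) holds with $\min(t,1-t)$ in place of $I(t)$. Yet $P([-1/2,0])=0$.

### 3.5. Reverse inequalities

For any $f$, let $F$ be the left function equal to $f^*\circ\Phi-m_f$ on $(-L,0)$. Since $\sigma(x)\ge\min(x+\tau,0)$, we have
$$0\le\Delta_\tau F\le(D_\tau f)\circ\Phi,\qquad\text{and so}\qquad\|\Delta_\tau F\|_X\le2K(\tau,f).\tag{3.5}$$

*Proof of Theorem 3.* The bounds of $\|D_\tau(\pm f)\|_X$ by $K$ follow from (1.3). If $F$ is any bounded nonincreasing left function, then (2.4) and (2.5) give
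$$K(\tau,F\circ u)\le\|F-F_\tau\|_X+\tau\Lambda\|F_\tau'\|_X\le(1+\Lambda)\|\Delta_\tau F\|_X.\tag{3.6}$$

In both parts take $f=\varphi\circ\Phi\circ u$, so that $f^*=\varphi$. Part (i) follows from (3.5) and (3.6).

In (ii), the function $-u$ also satisfies Definition 2. We have $f-m_f=F^+\circ u-F^-\circ(-u)$ a.e., where for $x<0$
$$F^+(x)=\varphi(\Phi(x))-m_f,\qquad F^-(x)=m_f-\varphi(\Phi(-x)).$$
As in (3.5), $\Delta_\tau F^\pm\le(D_\tau(\pm f))\circ\Phi$ a.e. For $F^-$ this uses $m_{-f}\le-m_f$. Apply (3.6) to both terms. ∎

## 4. Optimal embeddings

### 4.1. Summary

We identify $R_\tau$ with the adjoint of $Q_\tau$. We then split $f^*$ into differences of Steklov means, at scales adapted to $K(\cdot,f)$. Theorems 4 and 5 both follow from this decomposition.

### 4.2. A decomposition

Fix $h$, and write $\tilde h=h\circ\Phi$ and $N(\tau)=N(\tau,h)$. For a left function $v\ge0$, Tonelli's theorem gives $\int\tilde h\,Q_\tau v\,d\nu=\int v\,(R_\tau h)\circ\Phi\,d\nu$. Thus
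$$N(\tau)=\sup\Big\{\int\tilde h\,Q_\tau v\,d\nu:\ v\ge0\text{ a left function},\ \|v\|_X\le1\Big\}.\tag{4.1}$$
By monotone convergence, bounded $v$ suffice.

It follows that $N$ is nondecreasing and that $N(\tau)\le\tau\|h\|_{X'}$. It is also subadditive, because $Q_{a+b}v=Q_av+Q_b(v(\cdot+a))$. Hence
$$N(\tau)\le(1+\tau/\lambda)N(\lambda)\quad\text{for all }\tau,\lambda>0.\tag{4.2}$$
In particular, the least concave majorant $\bar N$ of $N$ satisfies $\bar N\le2N$.

If $w$ is a Lipschitz left function, then $|w(x)|\le|w(x+r)|+Q_\lambda|w'|(x)$ for $0<r<\lambda$. Averaging in $r$ gives $|w|\le Q_\lambda(|w|/\lambda+|w'|)$. By (4.1),
$$\int\tilde h\,|w|\,d\nu\le N(\lambda)\big(\lambda^{-1}\|w\|_X+\|w'\|_X\big).\tag{4.3}$$

**Proposition 1.** *Let $f$ and $h$ be bounded, and suppose that $k(\tau)=K(\tau,f)$ is positive with $k(0^+)=0$. For every $\varepsilon>0$ there are positive numbers $b_i,c_i$, $0\le i\le n$, with $b_{i+1}\ge2b_i$ and $c_{i+1}\le c_i/2$, such that*
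$$\sum_i\min(b_i,c_i\tau)\le6k(\tau)\quad\text{for all }\tau>0,\tag{4.4}$$
$$\mathcal I(f,h)\le\varepsilon+5\sum_ic_iN(\lambda_i),\qquad\text{where }\lambda_i=b_i/c_i.\tag{4.5}$$

*Proof.* Let $F$ be as in (3.5), so that $\mathcal I(f,h)=\int\tilde hF\,d\nu$. The function $k$ is bounded. Letting $\tau\to\infty$ in (3.5) gives $\|F\|_X\le2k(\infty)$.

Choose $\ell_0$ with $\int\tilde h(F-F_{\ell_0})\,d\nu<\varepsilon$. Suppose that $\ell_i$ has been chosen. If $k$ takes the value $2k(\ell_i)$, let $\ell_{i+1}$ be the least $\ell$ with
$$k(\ell)\ge2k(\ell_i)\quad\text{and}\quad\frac{k(\ell)}{\ell}\le\frac{k(\ell_i)}{2\ell_i}.$$
By continuity, one of these is an equality at $\ell_{i+1}$. If $k$ does not take that value, stop and put $n=i$ and $\ell_{n+1}=\infty$. The process stops because $k$ is bounded.

Set $c_i=k(\ell_i)/\ell_i$. Set $b_i=k(\ell_{i+1})$ for $i<n$, and $b_n=2k(\ell_n)\ge k(\infty)$. The required growth and decay are immediate.

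Let $w_i=F_{\ell_i}-F_{\ell_{i+1}}$, where $F_\infty=0$. Then $\sum w_i=F_{\ell_0}$ and $0\le w_i\le F-F_{\ell_{i+1}}$. By (2.4) and (3.5),
$$\|w_i\|_X\le2b_i,\qquad\|w_i'\|_X\le3c_i.$$
Applying (4.3) with $\lambda=\lambda_i$ and summing gives (4.5).

To prove (4.4), let $\ell_j\le\tau<\ell_{j+1}$ and split the sum into three parts.

- The terms with $i<j$ add up to at most $2b_{j-1}=2k(\ell_j)\le2k(\tau)$.
- The terms with $i>j$ add up to at most $2c_{j+1}\tau\le2k(\tau)$.
- For $i=j$, either $b_j=2k(\ell_j)\le2k(\tau)$, or $c_j\tau=2c_{j+1}\tau\le2k(\tau)$.

If $\tau<\ell_0$, the whole sum is at most $2c_0\tau\le2k(\tau)$. ∎

In the upper estimates below we may assume that $f$ and $h$ are bounded. Indeed, truncation increases neither $K$ nor $N$, and $\mathcal I$ passes to the limit by monotone convergence. We may also assume that $h\ne0$ and $K(\cdot,f)>0$, since otherwise $\mathcal I(f,h)=0$ by (3.5).

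### 4.3. Functions with a prescribed modulus

*Proof of Theorem 4.* Let $f\in H_X^\omega$. The function $\bar N$ is concave and $\bar N(0^+)=0$. Hence
$$\bar N(\lambda)=\beta\lambda+\int\min(\lambda,\tau)\,d\pi(\tau)$$
for some $\beta\ge0$ and some positive measure $\pi$. By (4.4), the bound $k\le\omega$, and Tonelli's theorem,
$$\sum_ic_i\bar N(\lambda_i)=\beta\sum_ib_i+\int\sum_i\min(b_i,c_i\tau)\,d\pi(\tau)\le6\Big(\beta\omega(\infty)+\int\omega\,d\pi\Big)=6\int\bar N\,d\pi_\omega.$$
Together with (4.5) and $N\le\bar N\le2N$, this gives the upper bound.

Now let $\Omega$ be a model, and put $p_j=\pi_\omega([2^j,2^{j+1}))$. Then
$$\sum_jp_j\min(\tau,2^j)\le\omega(\tau),\qquad\int N\,d\pi_\omega\le2\sum_jp_jN(2^j).$$
Take bounded left functions $v_j\ge0$ with $\|v_j\|_X\le1$, and set
$$G=\frac1{2\Lambda}\sum_{|j|\le n}p_j\,Q_{2^j}v_j,\qquad f=G\circ u.$$
The function $f$ is nonnegative, bounded and Lipschitz, and $m_f=0$. By (2.3) and (2.5),
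$$K\big(\tau,(Q_{2^j}v_j)\circ u\big)\le\min(2^j,2\Lambda\tau)\le2\Lambda\min(\tau,2^j).$$
Hence $f\in H_X^\omega$.

The Hardy–Littlewood inequality gives $\mathcal I(f,h)\ge\int\tilde hG\,d\nu$. Take the supremum over the $v_j$, using (4.1), and let $n\to\infty$. We obtain
$$\sup_{f\in H_X^\omega}\mathcal I(f,h)\ge\frac1{2\Lambda}\sum_jp_jN(2^j)\ge\frac1{4\Lambda}\int N\,d\pi_\omega.$$
The statement about $W$ follows from (2.1) and $W''=W$. ∎

### 4.4. Embeddings of Besov spaces

*Proof of Theorem 5.* **Part 1: the embedding.** Let $\|f\|_{\dot b_X^{\theta,q}}<\infty$, so that $K(0^+,f)=0$. Apply Proposition 1 and put
$$a_i=c_iN(\lambda_i)=b_iN(\lambda_i)/\lambda_i.$$
To get constants independent of $\theta$, we pass to a subsequence that is also lacunary for $N$.

Say that $j$ dominates $i\ne j$ if $a_i\le2^{-|i-j|/2}a_j$. This relation is a strict partial order. Let $\mathcal S$ be the set of undominated indices. Every other index is dominated by a member of $\mathcal S$, so $\sum_ia_i\le6\sum_{i\in\mathcal S}a_i$.

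Let $i<j$ belong to $\mathcal S$. Neither dominates the other, while $c_j\le2^{i-j}c_i$ and $b_j\ge2^{j-i}b_i$. Therefore
$$N(\lambda_j)\ge\sqrt2\,N(\lambda_i),\qquad\frac{N(\lambda_i)}{\lambda_i}\ge\sqrt2\,\frac{N(\lambda_j)}{\lambda_j}.$$
Sum the two geometric series, over $\lambda_i\le\tau$ and over $\lambda_i>\tau$, and use (4.2). This gives
$$\sum_{i\in\mathcal S}N(\lambda_i)\min(1,\tau/\lambda_i)\le11N(\tau).\tag{4.6}$$

For nonnegative functions we have $\|(\|\varphi_i\|_{L^q})_i\|_{\ell^q}\le\|\sum_i\varphi_i\|_{L^q}$. A computation gives
$$\|\tau^{-\theta}\min(1,\tau/\lambda)\|_{L_*^q}=\lambda^{-\theta}\big(q\theta(1-\theta)\big)^{-1/q},$$
where the last factor is $1$ if $q=\infty$. Thus (4.4) and (4.6) yield
$$\|(b_i\lambda_i^{-\theta})_i\|_{\ell^q}\le6\big(q\theta(1-\theta)\big)^{1/q}\|f\|_{\dot b_X^{\theta,q}},$$
$$\|(\lambda_i^{\theta-1}N(\lambda_i))_{i\in\mathcal S}\|_{\ell^{q'}}\le11\big(q'\theta(1-\theta)\big)^{1/q'}\|\tau^{\theta-1}N\|_{L_*^{q'}}.$$
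Note that $q^{1/q}(q')^{1/q'}\le2$. Hölder's inequality and (4.5) now give
$$\mathcal I(f,h)\le3960\,\|f\|_{\dot b_X^{\theta,q}}\|h\|_Z.$$
The embedding follows from (2.1).

**Part 2: $Y$ is an r.i. space.** The triangle inequality, the lattice property and the Fatou property are clear. We have $\|f\|_1\le\|1\|_Z\|f\|_Y$.

Taking $v$ constant on $(-L,0)$ in (4.1) gives $N(1,h)\ge c\int_0^{1/4}h\ge c\|h\|_1/4$ for some $c>0$. Since $N$ is nondecreasing, $\|h\|_1\le C\|h\|_Z$, that is, $\|1\|_Y<\infty$.

Finally, $R_\tau1\le\min(\tau,\kappa(1/2))$. So $\|1\|_Z<\infty$ whenever $\kappa$ is finite, and in particular when $J$ is concave.

**Part 3: optimality.** Let $\psi\ge0$ be bounded, with compact support in $(0,\infty)$ and $\|\psi\|_{L_*^q}=1$. Define a modulus by
$$d\pi_\omega=\theta(1-\theta)\,\psi(\ell)\,\ell^{\theta-1}\,\frac{d\ell}\ell.$$
Then $\tau^{-\theta}\omega(\tau)$ is the multiplicative convolution of $\psi$ with $\theta(1-\theta)\min(r^{1-\theta},r^{-\theta})$. This kernel has norm $1$ in $L_*^1$. Hence $\|f\|_{\dot b_X^{\theta,q}}\le1$ for all $f\in H_X^\omega$.

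The test functions in the proof of Theorem 4 are bounded and Lipschitz, so
$$\frac1{4\Lambda}\int N(\ell,h)\,d\pi_\omega(\ell)\le A\|h\|_{W'}.$$
Taking the supremum over $\psi$ gives $\|h\|_Z\le4\Lambda A\|h\|_{W'}$. This forces $\|1\|_Z<\infty$, and by duality $\|\cdot\|_W\le4\Lambda A\|\cdot\|_Y$. ∎

## 5. Embedding into continuous functions

### 5.1. Summary

We apply Theorem 4 with $h_t=t^{-1}\chi_{(0,t)}$ and let $t\to0$. Continuity then comes from uniform approximation by Lipschitz functions, so no localization to balls is needed. Throughout this section $\|1/J\|_{X'}<\infty$.

### 5.2. Boundedness and continuity

*Proof of Theorem 6.* We first show that
$$N(\ell,h_t)\le M(\ell),\qquad\liminf_{t\to0}N(\ell,h_t)\ge M(\ell).\tag{5.1}$$

For $s<1/2$ let $E=(s,\min\{T_\ell s,1/2\})$. Then $Q_\ell v(\xi(s))=\int_E(v\circ\xi)/J$. The rearrangement of $\chi_E/J$ is at most $\chi_{(0,1/2)}/J$, and its integral is at most $\min(\ell,L)$. Hence $\chi_E/J\prec\chi_{(0,t_\ell)}/J$, and so $\|Q_\ell v\|_\infty\le M(\ell)\|v\|_X$. The first claim now follows from (4.1).

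For $t<s<t_\ell$ we have $T_{-\ell}s=0$, so $R_\ell h_t(s)=1/J(s)$. The second claim follows from the Fatou property.

(i) Apply Theorem 4 to $f$ and $-f$. By (5.1),
$$\|f-m_f\|_\infty\le60\int M\,d\pi_\omega,\qquad f\in H_X^\omega.\tag{5.2}$$

Given $\delta>0$, choose $g_\delta\in S_X$ with $\|f-g_\delta\|_X+\delta\||\nabla g_\delta|\|_X\le2\omega(\delta)$. For $\tau\ge\delta$ we have $K(\tau,f-g_\delta)\le2\omega(\delta)$. For $\tau<\delta$ we have
$$K(\tau,f-g_\delta)\le\omega(\tau)+2\tau\omega(\delta)/\delta\le3\omega(\tau).$$
Thus $K(\tau,f-g_\delta)\le3\omega(\min(\tau,\delta))$ for all $\tau$.

The measure representing the modulus $\omega(\min(\cdot,\delta))$ is the image of $\pi_\omega$ under $\ell\mapsto\min(\ell,\delta)$. By (5.2) there are constants $c_\delta$ with
$$\|f-g_\delta-c_\delta\|_\infty\le180\int M(\min(\ell,\delta))\,d\pi_\omega(\ell).$$
If $M(0^+)=0$, the right side tends to $0$ with $\delta$, by dominated convergence. The Lipschitz functions $g_\delta+c_\delta$ therefore converge uniformly on $\operatorname{supp}\mu$, and their limit equals $f$ a.e.

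(ii) By (5.1), Fatou's lemma and the proof of Theorem 4, there are nonnegative $f_j\in H_X^\omega$ with $m_{f_j}=0$ and $\|f_j\|_\infty\ge4^j$. Taking $\tau=L$ in (3.5) gives $\|f_j\|_X\le2\omega(L)$. So $f=\sum_{j\ge1}2^{-j}f_j$ converges in $X$ and belongs to $H_X^\omega$. It is not essentially bounded. ∎

**Corollary 2.** *Let $\eta(t)=\|\chi_{(0,t)}/J\|_{X'}$. If $f\in X+S_X$ satisfies*
$$\int_0^1\frac{K(\phi_X(t)\eta(t),f)}{\phi_X(t)}\,\frac{dt}t<\infty,\tag{5.3}$$
*then $f$ is essentially bounded and agrees a.e. with a uniformly continuous function on $\operatorname{supp}\mu$. Thus the relative uniform isoperimetric property can be deleted from [MM14, Theorem 3].*

*Proof.* By Lemma 2 and Hölder's inequality, Lipschitz functions are essentially bounded. So $f\in X$, and $\omega=K(\cdot,f)$ is bounded. Condition (5.3) forces $\omega(0^+)=0$. If $\omega\equiv0$, then $f$ is constant by (3.5). Otherwise $\omega$ is a modulus, and the integral in (5.3) equals $\int\Gamma\,d\pi_\omega$, where
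$$\Gamma(\ell)=\int_0^1\min\Big(\eta(t),\frac\ell{\phi_X(t)}\Big)\frac{dt}t.$$
Finiteness forces $\eta(0^+)=0$, and hence $M(0^+)=0$. By Theorem 6, it remains to prove that $\Gamma\ge\frac{\log2}4M$.

The function $\psi=\chi_{(0,t_\ell)}/J$ is nonincreasing, with integral at most $\ell$. So $\psi\chi_{(t,1)}\prec(\ell/t)\chi_{(0,t)}$, and therefore
$$M(\ell)\le\eta(t)+\ell/\phi_X(t).$$
Let $t_0=\sup\{t\le1/2:\eta(t)<M(\ell)/2\}$, which is positive. The last inequality and the continuity of $\phi_X$ give $\ell/\phi_X(t_0)\ge M(\ell)/2$. On $(t_0,2t_0)$ we then have $\eta\ge M(\ell)/2$ and $\ell/\phi_X\ge M(\ell)/4$. Integrating over this interval proves the claim. ∎

## 6. Examples and Applications

### 6.1. Models

**Example 1 (any admissible $J$).** Let $b=1/(2J(1/2))$. Give $\Omega=(-L,b)$ the density $\rho$ on $(-L,0]$ and the constant density $J(1/2)$ on $(0,b)$. Take $u(x)=x$.

To check (1.2), let $\mu(A)=a$. We may assume that $A$ is closed, since $P(A)=\infty$ if $\mu(\bar A)>a$. Put $x_0=\xi(\min(a,1-a))$.

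Suppose that $(x_0,b)$ meets both $A$ and its complement. Then, for small $h$, the set $A_h\setminus A$ contains a subinterval of $(x_0,b)$ of length $h$. The density there is at least $J(a)$.

Otherwise, comparing measures shows that $A$ coincides, up to a null set, with $(-L,x_0)$ or with $(x_0,b)$. Then $P(A)\ge\rho(x_0^-)=J(a)$. So $\Omega$ is a model with $\Lambda=1$.

**Example 2 (Gauss spaces and spheres).** Half-spaces are isoperimetric for Gaussian measure, and caps are isoperimetric on spheres (see [Le]). Let $J$ be the profile, and let $u$ be a coordinate or the signed distance to an equator, respectively. These are symmetric models with $\Lambda=1$ in every dimension.

**Example 3 (Lipschitz domains).** Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain with normalized Lebesgue measure. For some $c>0$, the function $J(s)=c\min(s,1-s)^{1-1/n}$ is an estimator [Maz].

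Fix $y_0\in\Omega$ and put $V(r)=\mu(B(y_0,r))$. We have $V'(r)\le Cr^{n-1}$, and $V(r)\ge c'r^n$ for $r\le\operatorname{diam}\Omega$. So $V^{1/n}$ is Lipschitz, and
$$u(y)=\frac nc\big(V(|y-y_0|)^{1/n}-2^{-1/n}\big)$$
makes $\Omega$ a model.

### 6.2. Gaussian Besov spaces

**Corollary 3.** *Let $\mu$ be the standard Gaussian measure on $\mathbb R^n$. Let $1\le p<\infty$, $1\le q\le\infty$, $0<\theta<1$ and $s_k=2^{-4^k}$. The optimal r.i. target of $\dot b_{L^p}^{\theta,q}$ has the norm*
$$\|f\|_Y\simeq\Big\|\Big(2^{k\theta}\big\||f|^*\chi_{(0,s_k)}\big\|_p\Big)_{k\ge0}\Big\|_{\ell^q},\tag{6.1}$$
*with constants independent of $n$.*

*Proof.* The Gaussian profile $J$ is concave, and $s/J(s)\simeq(\log\frac1s)^{-1/2}$ on $(0,1/2]$. Let $w_\tau(s)=\min(\tau,s/J(s))\chi_{(0,1/2)}(s)$. By (3.3) and the monotonicity of $J$,
$$(1-e^{-1})\min(s,\tau J(s))\le s-T_{-\tau}s\le\min(s,\tau J(s)).$$
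Since $h$ is nonincreasing, it follows that $(1-e^{-1})w_\tau h\le R_\tau h\le w_\tau h^{**}$.

We have $w_\tau(s)\le C_pr^{-1/(2p)}w_\tau(rs)$ for $0<r<1$, uniformly in $\tau$. Minkowski's inequality, applied to $h^{**}(s)=\int_0^1h(rs)\,dr$, then gives $N(\tau,h)\simeq\|w_\tau h\|_{p'}$.

Put $E_k=(s_{k+1},s_k]$ and $e_k=\|h\chi_{E_k}\|_{p'}$. On $E_k$ we have $w_\tau\simeq\min(\tau,2^{-k})$. So $N(\tau,h)$ lies, up to constants, between the supremum and the sum of the numbers $\min(\tau,2^{-k})e_k$. Young's inequality for sequences yields
$$\|h\|_Z\simeq\|(2^{-k\theta}e_k)_k\|_{\ell^{q'}}.$$
Hölder's inequality on each $E_k$ now gives the upper bound for $\|f\|_Y$ in (6.1).

For the lower bound, let $f\ne0$ be bounded, and let $(\beta_k)$ be a finite nonnegative sequence. Test with the nonincreasing function
$$h=\sum_k\beta_k\,\frac{(|f|^*)^{p-1}\chi_{(0,s_k)}}{\||f|^*\chi_{(0,s_k)}\|_p^{p-1}}.$$
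Then $\int|f|^*h=\sum_k\beta_k\||f|^*\chi_{(0,s_k)}\|_p$, and $e_j\le\sum_{k\le j}\beta_k$. Hence $\|h\|_Z\le C\|(2^{-k\theta}\beta_k)_k\|_{\ell^{q'}}$. Take the supremum over $(\beta_k)$, and remove the boundedness of $f$ by the Fatou property. ∎

For $q=p$ the target is $L^p(\log L)^{\theta p/2}$. So the fractional logarithmic Sobolev inequality of [MM14, Chapter 6] is optimal among all r.i. spaces. See [Kos] for related Gaussian embeddings.

### 6.3. Exponential classes

Let $J(s)=c\min(s,1-s)^{1-1/n}$ with $n\ge1$, and let $X=\exp L^2$. Then $X'=L(\log L)^{1/2}$, and $M(\ell)\simeq\ell(\log\frac1\ell)^{1/2}$ for small $\ell$. In fact, for all $\ell>0$,
$$M(\ell)\simeq\int_0^{1/2}\min(\tau,\ell)\,\frac{d\tau}{\tau(\log\frac1\tau)^{1/2}}.$$
By Theorem 6, the functions in $H_X^\omega$ are bounded and continuous provided that
$$\int_0^{1/2}\frac{\omega(\tau)}{(\log\frac1\tau)^{1/2}}\,\frac{d\tau}\tau<\infty.$$
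On a model this condition is also necessary.

The earlier criterion (5.3) requires $\int_0^{1/2}\omega(\tau)(\log\frac1\tau)^{1/2}\,d\tau/\tau<\infty$, which is stronger by a full logarithm. On $[0,1]$ the same gain is due to Deland. It is discussed in [MM14, Chapter 10], where the authors note that their method does not reach it.
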